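\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fs}{\{0,1\}^*}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\lfs}{\mathsf{LFS}}
\newcommand{\ptime}{\mathsf{P}}
\newcommand{\nptime}{\mathsf{NP}}
\newcommand{\fp}{\mathsf{FP}}
\newcommand{\fpt}{\mathsf{FPT}}
\newcommand{\WP}{\mathsf{W[P]}}
\newcommand{\ppoly}{\mathsf{P/poly}}
\newcommand{\tm}{\mathit{time}}
\newcommand{\uh}{\upharpoonright}

\begin{document}

\title{A Characterization of Low for Speed Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
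An oracle is low for speed if it accelerates no decidable language by more than a polynomial amount. Bayer and Slaman showed that such an oracle can be non-computable, and Bienvenu and Downey proved that it can neither be Schnorr random nor compute a diagonally non-computable function. We give an unconditional characterization of the low for speed oracles. Its main component is a tracing property: whatever such an oracle computes in polynomial time can be guessed without it, using only an amount of nondeterminism that can be eliminated in polynomial time. Every such amount is needed for some low for speed oracle. We then sharpen the theorems of Bienvenu and Downey in two ways. First, one oracle-free machine infinitely often predicts every function computed from a low for speed oracle, with an arbitrarily small superpolynomial slowdown; in particular these oracles have polynomial-time measure~$0$. Second, Schnorr randomness can be replaced by Kurtz randomness if and only if $\ptime\neq\nptime$.
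\end{abstract}

\section{Introduction}

This paper is about oracles that hold non-computable information and yet make no algorithm substantially faster. It has been clear since Baker, Gill and Solovay~\cite{BGS} that an oracle can change the complexity of a problem drastically. Computability theory studies the opposite behaviour under the name of lowness, and often explains it by a tracing property. For instance, Terwijn and Zambella~\cite{TZ} showed that an oracle is low for Schnorr tests exactly when the values of the functions it computes can be confined to small, computably given sets. We look for an explanation of this kind when the resource is time.

The relevant notion is due to Allender. An oracle $A$ is \emph{low for speed} if, whenever a machine decides a decidable language $L$ with oracle $A$, some oracle-free machine decides $L$ with at most polynomial slowdown. A computable oracle has this property exactly when it is in $\ptime$. The first non-trivial examples were found by Bayer and Slaman.

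\begin{theorem}[Bayer--Slaman \cite{Bayer}]\label{thm:BS}
Some non-computable c.e.\ set is low for speed. The low for speed oracles form a co-meager class if $\ptime=\nptime$, and a meager class otherwise.
\end{theorem}

The corresponding question for measure was settled by Bienvenu and Downey.

\begin{theorem}[Bienvenu--Downey \cite{BD}]\label{thm:BD}
A low for speed oracle is not Schnorr random, and it computes no diagonally non-computable (DNC) function.
\end{theorem}

They also proved that every $1$-generic degree contains a low for speed set, and that no non-zero low c.e.\ degree does. Downey and Harrison-Trainor~\cite{DHT} later built a low for speed set of minimal degree. The constructions in these three works share one mechanism. The oracle is dispensed with by running the machine on a whole family of candidate oracles, which is feasible either because the family is very sparse or because $\ptime=\nptime$ is assumed. This raises a question:

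\begin{center}
Is this the only way in which an oracle can be low for speed?
\end{center}

In the next section we show that it is. The outcome is a characterization of the low for speed sets (Theorem~\ref{thm:main}), a problem raised and left open in~\cite{BD}. It says that $A$ is low for speed if and only if two conditions hold. The first is that every function computed from $A$ in polynomial time can be guessed with an amount of nondeterminism that $\ptime$ can absorb. The second is that every decidable property of the finite pieces of $A$ follows from a polynomial-time property of these pieces. No complexity assumption is involved.

Section~\ref{sec:info} shows that the first condition is quantitatively tight, and determines exactly when it reduces to tracing by lists of polynomial length. The last two sections improve Theorem~\ref{thm:BD}. In Section~\ref{sec:predict} we obtain both of its parts from a prediction theorem with an optimal time bound, which also yields a single polynomial-time martingale that succeeds on all low for speed sets. In Section~\ref{sec:kurtz} we prove that some Kurtz random set is low for speed if and only if $\ptime=\nptime$. More generally, we find the exact rate at which a low for speed oracle can supply the bits of a Kurtz random sequence.

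Oracles are subsets of $\fs$, identified with infinite binary sequences through the length-lexicographic order, and $A\uh n$ is the prefix of $A$ of length $n$. We write $\tm(\Phi^A,x)$ for the running time of the machine $\Phi$ on input $x$ with oracle $A$. Queries have to be written on a query tape, and machines read their input, so we take running times to be at least $|x|+2$. As in~\cite{BD}, running times are compared input by input. Thus $A$ is low for speed if, whenever $\Phi^A$ decides a decidable language $L$, there are an oracle-free machine $M$ deciding $L$ and a polynomial $p$ with $\tm(M,x)\leq p(\tm(\Phi^A,x))$ for all $x$. The class of these oracles is $\lfs$.

The class of string functions computable in polynomial time is $\fp$, or $\fp^A$ with oracle $A$. Tuples are coded by strings in a standard way. The size $|\Gamma|$ of a Boolean circuit is the length of its code, which is at least its number of inputs. Logarithms are in base~$2$. An \emph{order} is a computable, non-decreasing, unbounded function $h:\N\to\N$, and it is a \emph{polynomial-time order} if $1^n\mapsto 1^{h(n)}$ is in $\fp$. Every order is bounded from below by a polynomial-time order. For computability theory and algorithmic randomness we refer to~\cite{DH}.

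\section{Characterization of low for speed sets}\label{sec:char}

A \emph{guess bound} is a function $k:\fs\to\N$ such that $x\mapsto 1^{k(x)}$ is in $\fp$. We call it \emph{tractable} if, for every $D\in\ptime$,
\[
\{(x,w)\mid (\exists z\in\{0,1\}^{k(x)})\ (x,w,z)\in D\}\in\ptime .
\]
By the usual translation of machines into circuits, this amounts to a polynomial-time algorithm which, given $x$ and a circuit with $k(x)$ inputs, decides whether the circuit is satisfiable. This is limited nondeterminism in the sense of Kintala and Fischer~\cite{KF}, except that the bound may depend on the string $x$ and the algorithm may use $x$ as a hint.

Guess bounds in $O(\log(|x|+2))$ are tractable by exhaustive search, and all guess bounds are tractable if and only if $\ptime=\nptime$. A guess bound below a tractable one is tractable. So is the sum of two tractable bounds, since we can eliminate the two guesses one after the other.

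A \emph{family} is a set $S$ of pairs of strings, and we put $S_x=\{y\mid(x,y)\in S\}$. It \emph{covers} a function $f$ if $f(x)\in S_x$ for all $x$. A \emph{tractable trace} is a family of the form
\[
S_x=\{g(x,z)\mid z\in\{0,1\}^{k(x)}\},
\]
where $g\in\fp$ and $k$ is a tractable guess bound. Finally, a \emph{sample} is a finite list $\pi=((u_1,b_1),\dots,(u_r,b_r))$ of strings paired with bits, repetitions being allowed. The \emph{diagram} of $A$ is the set of samples such that $b_i=A(u_i)$ for all $i$.

\begin{theorem}\label{thm:main}
An oracle $A$ is low for speed if and only if it has the following two properties.
\begin{itemize}
\item[(T)] Every function in $\fp^A$ is covered by a tractable trace.
\item[(S)] Every decidable set containing the diagram of $A$ has a subset in $\ptime$ that still contains the diagram of $A$.
\end{itemize}
Moreover, if $A$ is low for speed and $Q$ is a decidable family covering $f\in\fp^A$, then $f$ is covered by a tractable trace contained in $Q$.
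\end{theorem}

The difficult part is the necessity of (T). Lowness for speed speaks only of decidable languages, while a function in $\fp^A$ is in general not computable. We use the hypothesis only through the following observation.

\begin{lemma}\label{lem:sep}
Let $A$ be low for speed. If $E\in\ptime^A$ is contained in a decidable set $L$, then there is $D\in\ptime$ with $E\subseteq D\subseteq L$.
\end{lemma}

\begin{proof}
With oracle $A$, decide $L$ by accepting if the input is in $E$, and running a fixed algorithm for $L$ otherwise. This takes polynomial time on $E$. Hence there are an oracle-free machine $M$ deciding $L$ and a polynomial $q$ such that $M$ accepts each $x\in E$ within $q(|x|)$ steps. Let $D$ be the set of all $x$ that $M$ accepts within $q(|x|)$ steps.
\end{proof}

Call a family $S$ \emph{searchable} if the members of $S_x$ have length polynomially bounded in $|x|$ and, for every $D\in\ptime$,
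\[
\{(x,w)\mid(\exists y\in S_x)\ (x,w,y)\in D\}\in\ptime .
\]
Tractable traces are searchable, and searchable families are in $\ptime$. As $\ptime$ is closed under complement, a polynomial-time predicate remains one after any fixed number of quantifiers $\exists y\in S_x$ and $\forall y\in S_x$. When a witness $y\in S_x$ exists, we can also find one in polynomial time, by determining it one bit at a time.

In the next two proofs, once a length $m$ is fixed, we pad a string $y$ with $|y|<m$ to the $m$-bit string $\hat y=y10^{m-|y|-1}$. This map is one-to-one.

\begin{lemma}\label{lem:searchable}
Let $A$ be low for speed, and let $Q$ be a decidable family covering $f\in\fp^A$. Then some searchable family $S\subseteq Q$ covers $f$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:sep} twice. The first application gives a satisfiability test which is sound, and which recognizes every circuit satisfied by $f(x)$. The second confines $f(x)$ to a polynomial-time set of strings for which the test works equally well.

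Let $m=m(x)$ be a polynomial in $|x|$ with $|f(x)|<m$. Let $L$ be the set of pairs $(x,\Gamma)$ where $\Gamma$ is a satisfiable circuit with $m(x)$ inputs. The pairs with $\Gamma(\widehat{f(x)})=1$ form a subset $E$ of $L$ which is in $\ptime^A$. So there is $T\in\ptime$ with $E\subseteq T\subseteq L$.

Say that $y$ is \emph{good for $x$} if $y\in Q_x$, $|y|<m$, and
\[
(x,\Gamma)\in T\quad\text{for every $m$-input circuit $\Gamma$ with $|\Gamma|\leq 2^m$ and $\Gamma(\hat y)=1$.}
\]
Only finitely many circuits are involved, so goodness is decidable. The string $f(x)$ is good for $x$, and the graph of $f$ is in $\ptime^A$. Hence there is a family $S\in\ptime$ which covers $f$ and such that every member of $S_x$ is good for $x$. In particular $S\subseteq Q$.

To see that $S$ is searchable, let $D\in\ptime$. Since $S$ is also in $\ptime$, from $(x,w)$ we can build in polynomial time an $m$-input circuit $\Gamma$ which accepts exactly the strings $\hat y$ with $y\in S_x$ and $(x,w,y)\in D$. We must decide whether $\Gamma$ is satisfiable. If $|\Gamma|>2^m$, exhaustive search takes time polynomial in $|\Gamma|$. Otherwise, $\Gamma$ is satisfiable if and only if $(x,\Gamma)\in T$. Indeed, any satisfying assignment is $\hat y$ for a string $y$ that is good for $x$, which gives one direction, and $T\subseteq L$ gives the other.
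\end{proof}

It remains to understand searchable families. For this we use the explicit extractors of Guruswami, Umans and Vadhan~\cite{GUV}, with error $1/4$ and output length half of the min-entropy. What we need from their theorem is the following. For $1\leq j\leq m/2$ there are maps
\[
E_{m,j}:\{0,1\}^m\times\{0,1\}^{d}\to\{0,1\}^j,\qquad d=O(\log m),
\]
uniformly computable in time polynomial in $m$, such that for every $U\subseteq\{0,1\}^m$ with $|U|\geq 2^{2j}$, the image of $U\times\{0,1\}^d$ contains at least three quarters of $\{0,1\}^j$.

\begin{lemma}\label{lem:trace}
A searchable family $S$ such that every $S_x$ is non-empty is a tractable trace.
\end{lemma}

\begin{proof}
Let $m=m(x)\geq 2$ be a polynomial in $|x|$ exceeding the lengths of the members of $S_x$. We first find a tractable bound of the order of $\log|S_x|$ or larger. For $1\leq j\leq m/2$, put
\[
V_{x,j}=\{E_{m,j}(\hat y,s)\mid y\in S_x,\ s\in\{0,1\}^d\},\qquad
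Z_{x,j}=\{v+v'\mid v,v'\in V_{x,j}\},
\]
where $+$ is bitwise addition modulo $2$. A quantifier over $Z_{x,j}$ consists of two quantifiers over $S_x$ and two over polynomially many seeds, so it preserves polynomial time. The set $Z_{x,j}$ is non-empty. It therefore equals $\{0,1\}^j$ if and only if it is closed under flipping one bit, that is,
\[
(\forall v\in Z_{x,j})(\forall i<j)(\exists v'\in Z_{x,j})\ \text{$v'$ differs from $v$ exactly at position $i$.}
\]
This can be checked in time polynomial in $|x|$. Let $j(x)$ be the largest $j$ that passes the check, or $0$ if none does. Then $j(x)$ is a guess bound. It is tractable because $\{0,1\}^{j(x)}=Z_{x,j(x)}$ whenever $j(x)>0$.

Suppose that $j\geq1$ and $|S_x|\geq 2^{2j}$. Then $j\leq m/2$, and $V_{x,j}$ contains more than half of $\{0,1\}^j$. It thus meets each of its translates, so $Z_{x,j}=\{0,1\}^j$ and $j\leq j(x)$. It follows that
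\[
|S_x|<2^{2j(x)+2}.
\]

Next we give short names to the members of $S_x$, using residues modulo primes as in~\cite{BFL}. Read each $\hat y$ as an integer below $2^m$, and fix $y\in S_x$. The product of the numbers $|\hat y-\hat u|$, over $u\in S_x\setminus\{y\}$, is a positive integer below $2^{m|S_x|}$. Hence one of the first $m|S_x|$ primes, say $p$, does not divide it. Then $y$ is the only member of $S_x$ whose padding is congruent to $\hat y$ modulo $p$. For $n\geq2$ the $n$-th prime is at most $n^2$, so $p<2^{\ell(x)}$, where
\[
\ell(x)=4j(x)+4+2\lceil\log m\rceil .
\]

The bound $k=2\ell$ is a sum of a fixed number of tractable bounds, and so is tractable. Read $z\in\{0,1\}^{k(x)}$ as a pair of integers $p,a<2^{\ell(x)}$. Let $g(x,z)$ be a string $y\in S_x$ with $\hat y\equiv a\pmod p$ if $p>0$ and there is one, and any member of $S_x$ otherwise. By searchability we can take $g\in\fp$. All the values $g(x,z)$ lie in $S_x$, and we have just seen that every member of $S_x$ is such a value.
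\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be low for speed. Lemmas~\ref{lem:searchable} and~\ref{lem:trace} give the last assertion of the theorem, and (T) is the case where $Q$ contains all pairs. The diagram of $A$ is in $\ptime^A$, so (S) follows from Lemma~\ref{lem:sep}.

Conversely, assume (T) and (S), and let $\Phi^A$ decide a decidable language $L$. For a sample $\pi$, let $\Phi^\pi(x)$ be the computation in which a query $u$ is answered by the first pair $(u,b)$ in $\pi$, and which diverges if there is no such pair. Say that $\pi$ \emph{votes $b$ on $x$} if $|x|\leq|\pi|$ and $\Phi^\pi(x)$ outputs $b$ within $|\pi|$ steps, where $|\pi|$ is the length of the code of $\pi$. The samples that never vote $1-L(x)$ on any $x$ form a decidable set containing the diagram of $A$. By (S), this set has a subset $D\in\ptime$ containing the diagram.

Let $f(x,1^t)$ be the list of the queries and answers in the first $t$ steps of $\Phi^A(x)$, followed by $t$ copies of the pair $(0,A(0))$. Then $f\in\fp^A$, so some tractable trace $S$ covers $f$. The predicate
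\[
R(x,1^t,b)\iff(\exists\pi\in S_{(x,1^t)})\ \ \pi\in D\text{ and $\pi$ votes $b$ on $x$}
\]
is in $\ptime$. By the choice of $D$, it implies $b=L(x)$. It holds for $b=L(x)$ and $t=\tm(\Phi^A,x)$, as witnessed by $f(x,1^t)$. Testing it for $t=1,2,\dots$ and both values of $b$ therefore decides $L$ in time polynomial in $\tm(\Phi^A,x)$.
\end{proof}

\begin{remark}
Both properties have a role. Every subset of $\{0^{2^n}\mid n\in\N\}$ has property (T), because a computation of $t$ steps depends on only $O(\log t)$ of its bits. This includes decidable sets outside $\ptime$, which are not low for speed. On the other hand, every $1$-generic $A$ has property (S). Indeed, if a decidable set contains the diagram of $A$, then by genericity it contains the diagrams of all oracles extending some prefix of $A$, and the union of these diagrams is in $\ptime$. By Theorem~\ref{thm:BS}, (S) alone is therefore insufficient if $\ptime\neq\nptime$. If $\ptime=\nptime$, then (T) holds for every oracle.
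\end{remark}

A first consequence is that a low for speed oracle does not help with search problems either, even when the solutions it finds form a non-computable function.

\begin{corollary}
Let $A$ be low for speed, let $Q$ be a decidable family, and suppose that $\Phi^A(x)\in Q_x$ for all $x$. Then some oracle-free machine finds a member of $Q_x$ in time polynomial in $\tm(\Phi^A,x)$.
\end{corollary}

\begin{proof}
Let $f(x,1^t)=1y$ if $\Phi^A(x)$ outputs $y$ within $t$ steps, and $f(x,1^t)=0$ otherwise. Cover $f$ by a tractable trace with $S_{(x,1^t)}\subseteq\{0\}\cup\{1y\mid y\in Q_x\}$. For $t=1,2,\dots$, search $S_{(x,1^t)}$ for a string that begins with $1$.
\end{proof}

\section{How much information can a low for speed set hold?}\label{sec:info}

Let $C(y\mid x)$ denote plain conditional Kolmogorov complexity. If $A$ is low for speed and $f\in\fp^A$, then Theorem~\ref{thm:main} gives a tractable $k$ with $C(f(x)\mid x)\leq k(x)+O(1)$. We now show that every tractable bound is attained.

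\begin{theorem}\label{thm:tight}
Let $k$ be a tractable guess bound and $I$ an infinite set of strings. There are a low for speed oracle $A$ and $f\in\fp^A$ such that $C(f(x)\mid x)\geq k(x)$ for infinitely many $x\in I$.
\end{theorem}

Call a non-empty closed class $\CC$ of oracles \emph{simulable} if $\{w\mid(\exists X\in\CC)\ \Psi^X(w)=1\}$ is in $\ptime$ for every machine $\Psi$ that runs in polynomial time on all oracles. The next lemma is the genericity argument of~\cite{Bayer,BD}, in a form that we will use three times.

\begin{lemma}\label{lem:baire}
Let $\CC$ be simulable.
\begin{itemize}
\item[(a)] Suppose that $A\in\CC$, that $\Phi^A$ decides $L$, and that there are no $X\in\CC$ and $x$ with $\Phi^X(x)=1-L(x)$. Then $L$ can be decided without oracle in time polynomial in $\tm(\Phi^A,x)$.
\item[(b)] The low for speed members of $\CC$ are co-meager in $\CC$.
\end{itemize}
\end{lemma}

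\begin{proof}
(a) For $t=1,2,\dots$ and $b=0,1$, test in polynomial time whether some $X\in\CC$ makes $\Phi^X(x)$ output $b$ within $t$ steps. Return the first $b$ found.

(b) For a machine $\Phi$ and a decidable $L$, let $\mathcal U$ be the set of $X\in\CC$ with $\Phi^X(x)=1-L(x)$ for some $x$. It is open in $\CC$, so its boundary is nowhere dense in $\CC$. Let $A\in\CC$ avoid these countably many boundaries. If $\Phi^A$ decides $L$, then $A\notin\mathcal U$, so some prefix $\sigma$ of $A$ has no extension in $\mathcal U$. The members of $\CC$ extending $\sigma$ form a simulable class, to which (a) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
By \emph{column $x$} we mean the set of codes of the pairs $(x,1^i)$ with $i<k(x)$. Let $\CC$ consist of the oracles $X$ which are contained in the union of the columns and satisfy the following condition: if $X$ meets two different columns $x$ and $x'$ with $|x|\leq|x'|$, then $|x'|\geq 2^{4^{|x|}}$. This class is closed, and it contains all subsets of its members.

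We check that $\CC$ is simulable. Let $\Psi$ run on input $w$ for at most $t$ steps, where $t\geq4$ is polynomial in $|w|$. Call column $x$ \emph{short} if $2^{4^{|x|}}\leq t$. There are at most $2\sqrt{\log t}$ short columns, each of size polynomial in $\log\log t$, so together they have $O(\log t)$ elements. For each of the polynomially many $F\in\CC$ contained in the short columns, run $\Psi^F(w)$, and accept if it outputs $1$. In addition, for each column $x$ queried in this run, accept if there is a subset $Y$ of column $x$ with $F\cup Y\in\CC$ and $\Psi^{F\cup Y}(w)=1$. Since $k$ is tractable, all of this takes polynomial time.

If we accept, then clearly $\Psi^X(w)=1$ for some $X\in\CC$. Conversely, take such an $X$. We may assume that it meets no column $x$ with $|x|>t$, as these are never queried. If $X$ is empty, we accept with $F=\emptyset$. Otherwise let $x$ be the longest string whose column meets $X$, let $Y$ be the part of $X$ in that column, and let $F=X\setminus Y$. Then $F$ is contained in the short columns. If $\Psi^F(w)$ does not query column $x$, it coincides with $\Psi^X(w)$, and we accept. If it does, we accept because of $Y$.

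For $X\in\CC$, let $f^X(x)$ be the string of length $k(x)$ that describes $X$ on column $x$. For each $n$, consider the set of $X\in\CC$ such that $C(f^X(x)\mid x)\geq k(x)$ for some $x\in I$ with $|x|\geq n$. It is open in $\CC$. It is also dense: given a prefix $\sigma$ of a member of $\CC$, take the finite set $\sigma0^\omega$, choose a sufficiently long $x\in I$, and write in column $x$ a string $y$ of length $k(x)$ with $C(y\mid x)\geq k(x)$. By Lemma~\ref{lem:baire} and the Baire category theorem, some low for speed $A$ lies in all of these sets. Take $f=f^A$.
\end{proof}

The closest analogue of the traces of~\cite{TZ} would be explicit lists, as in the enumerators of Cai and Hemachandra~\cite{CH}. Call $A$ \emph{polynomially traceable} if for every $f\in\fp^A$ some oracle-free polynomial-time algorithm prints, on input $x$, a list containing $f(x)$.

\begin{corollary}\label{cor:lists}
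The following are equivalent.
\begin{itemize}
\item[(i)] The low for speed oracles are exactly the polynomially traceable oracles with property~(S).
\item[(ii)] Every tractable guess bound is $O(\log(|x|+2))$.
\end{itemize}
\end{corollary}

\begin{proof}
Under (ii), property (T) is the same as polynomial traceability, so (i) is Theorem~\ref{thm:main}. If (ii) fails for $k$, choose distinct strings $x_i$ with $k(x_i)\geq i\log(|x_i|+2)$, and apply Theorem~\ref{thm:tight} to the set of these strings. The resulting oracle is not polynomially traceable, since a polynomial-time list containing $f(x)$ would give $C(f(x)\mid x)=O(\log(|x|+2))$.
\end{proof}

Condition (ii) is a strong form of the conjecture $\fpt\neq\WP$ of parameterized complexity (see the proof of Corollary~\ref{cor:WP}). It concerns circuits whose size is not tied to their number of inputs. It should thus not be confused with the exponential time hypothesis for $3$-SAT, whose refutation was recently announced; see~\cite{KPSXZ} for hypotheses not known to be affected. Under a more familiar assumption, all low for speed sets have small circuits.

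\begin{theorem}
Suppose that no family of polynomial-size circuits decides circuit satisfiability at infinitely many input lengths. Then $\lfs\subseteq\ppoly$.
\end{theorem}

\begin{proof}
First, every tractable $k$ satisfies $k(x)\leq|x|^{1/4}$ for almost all $x$. Otherwise, for infinitely many $n$ there is an $x$ with $k(x)=n$ and $|x|<n^4$. An instance of length $n$ has at most $n$ inputs, so hard-wiring $x$ gives circuits of size $n^{O(1)}$ for satisfiability at these lengths.

We use a theorem of Ogihara~\cite{Ogihara}: $A\in\ppoly$ if there are a polynomial $q$ and a polynomial-time algorithm which, given $u_1,\dots,u_m$ with $m\geq q(\max_i|u_i|)$, outputs an $m$-bit string different from $A(u_1)\cdots A(u_m)$.

Let $A$ be low for speed, and put $f(x)=A(u_1)\cdots A(u_m)$ for $x=(u_1,\dots,u_m)$. Cover $f$ by a tractable trace $S$ with bound $k$. If $m\geq\max_i|u_i|+c$, then $m\leq|x|=O(m^2)$, so $k(x)<m$ provided that the constant $c$ is large enough. In that case $S_x\cap\{0,1\}^m$ is a non-empty proper subset of $\{0,1\}^m$. Some member of it therefore leaves $S_x$ when one bit is flipped. By searchability we can find such a member and such a bit in polynomial time, and we output the flipped string.
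\end{proof}

Some assumption is needed here: $\ppoly$ is meager, so the conclusion implies $\ptime\neq\nptime$ by Theorem~\ref{thm:BS}.

\section{Lowness for speed and prediction}\label{sec:predict}

Both parts of Theorem~\ref{thm:BD} say that a low for speed oracle is predictable infinitely often. We show that the predictions can be made almost as fast as the oracle computation itself, and by one machine for all oracles.

\begin{theorem}\label{thm:predict}
For every order $h$ there is an oracle-free machine $G$ with the following property. If $A$ is low for speed and $\Phi^A:\fs\to\fs$ is total, then for infinitely many~$n$,
\[
G(1^n)=\Phi^A(1^n)\quad\text{and}\quad\tm(G,1^n)\leq\tm(\Phi^A,1^n)^{h(n)}.
\]
\end{theorem}

\begin{proof}
Fix an enumeration $(\varphi_j)$ of $\fp$ by clocked machines, such that $\varphi_j(w)$ can be computed from $j$ and $w$ in time $(|w|+2)^{O(j+1)}$. Let $r$ be a polynomial-time order with $r(n)\leq\sqrt{h(n)}$. Let $j(n)$ be the smaller of $r(n)$ and the exponent of $2$ in $n+1$. This function takes every value infinitely often.

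On input $1^n$, the machine $G$ computes $\varphi_{j(n)}(1^n,1^t)$ for $t=0,1,2,\dots$. At the first $t$ for which the result has the form $1y$, it outputs $y$. Call this round $t_n$, with $t_n=\infty$ if there is none. If $t_n\leq t$ and $t\geq n+2$, then $G$ halts within $t^{O(r(n)+1)}$ steps, which is at most $t^{h(n)}$ when $n$ is large. So it suffices to show that for infinitely many $n$,
\begin{equation}\label{eq:hit}
t_n\leq\tm(\Phi^A,1^n)\quad\text{and}\quad G(1^n)=\Phi^A(1^n).
\end{equation}

Suppose that~\eqref{eq:hit} fails for all $n\geq n_0$. Define $f\in\fp^A$ by $f(1^n,1^t)=1\Phi^A(1^n)$ if $t=\tm(\Phi^A,1^n)$, and $f(w)=0$ in all other cases. Let $Q_w=\fs$ for all $w$, except that the string $1G(1^n)$ is removed from $Q_{(1^n,1^t)}$ whenever $n\geq n_0$ and $t_n\leq t$. The family $Q$ is decidable, and by our assumption it covers $f$. By Theorem~\ref{thm:main}, some tractable trace $S\subseteq Q$ covers $f$.

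Since $S$ is searchable, there is a $j$ such that $\varphi_j(w)$ is a member of $S_w$ beginning with $1$ if there is one, and is $0$ otherwise. Take $n\geq n_0$ with $j(n)=j$. For $t=\tm(\Phi^A,1^n)$, the set $S_{(1^n,1^t)}$ has a member beginning with $1$, so $t_n$ is finite. But then $1G(1^n)$ belongs to $S_{(1^n,1^{t_n})}$ and not to $Q_{(1^n,1^{t_n})}$, a contradiction.
\end{proof}

The second part of Theorem~\ref{thm:BD} is what remains when the time bound is dropped. Indeed, let $e(n)$ be an index of the program that ignores its input and runs $G(1^n)$. If $F$ is DNC, then $F(e(n))$ is never equal to $G(1^n)$. The first part takes the following stronger form.

\begin{corollary}
There is a polynomial-time computable martingale $d$ such that every low for speed $A$ satisfies $d(A\uh N)\geq N$ for infinitely many $N$. Thus $\lfs$ has polynomial-time measure~$0$ in the sense of Lutz~\cite{Lutz}, and contains no Schnorr random set.
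\end{corollary}

\begin{proof}
Take $G$ for the order $h(n)=\lfloor\log(n+1)\rfloor$. For $n\geq4$, let $y_n=G(1^n)$ if this computation halts within $2^n$ steps with an output of length $3n$, and $y_n=0^{3n}$ otherwise. Let $d_n$ be the martingale that starts with capital $1$ and stakes everything on the event that the values of the oracle on the first $3n$ strings of length $n$ spell $y_n$. Put $d=\sum_{n\geq4}2^{-n}d_n$. We have $d_n(\sigma)=1$ when $2^n>|\sigma|$, so $d(\sigma)$ can be computed exactly in time polynomial in $|\sigma|$.

With oracle $A$, these $3n$ values can be read in time polynomial in $n$. Since $n^{O(\log n)}\leq2^n$ for large $n$, Theorem~\ref{thm:predict} shows that they spell $y_n$ for infinitely many $n$. For such $n$ we get $d(A\uh2^{n+1})\geq2^{-n}2^{3n}\geq2^{n+1}$. Finally, no computable martingale exceeds an order infinitely often along a Schnorr random sequence (see~\cite{DH}).
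\end{proof}

The order $h$ in Theorem~\ref{thm:predict} cannot be replaced by a constant, even if the constant and the machine $G$ may depend on $A$ and $\Phi$.

\begin{proposition}
There are a low for speed oracle $A$ and $f\in\fp^A$ such that, for every $g\in\fp$, we have $f(1^n)\neq g(1^n)$ for almost all $n$.
\end{proposition}

\begin{proof}
Let $N_i=2^{2^i}$ and $I_i=[N_i,N_{i+1})$. For a sequence $v=(v_i)$ of strings with $|v_i|=2^{i+2}$, let $A_v=\{(1^{N_i},1^l)\mid v_i(l)=1\}$. The function with $f(1^n)=v_i$ for $n\in I_i$ is in $\fp^{A_v}$. A computation of $t$ steps depends only on those $v_i$ with $N_i\leq t$, and their total length is at most $8\log t$.

A \emph{condition} consists of a stem $(v_0,\dots,v_{s-1})$ and a number $r\leq s$. A sequence $v$ \emph{meets} it if $v$ extends the stem and $v_i\neq\varphi_j(1^n)$ whenever $i\geq s$, $j<r$ and $n\in I_i$. The constraints on different coordinates are independent, and at most $iN_{i+1}<N_{i+2}$ of the $N_{i+2}$ possible values of $v_i$ are forbidden. So the oracles $A_v$ with $v$ meeting the condition form a non-empty closed class. This class is simulable. Indeed, there are polynomially many choices for the $v_i$ with $N_i\leq t$, and each can be checked in time polynomial in $t$, because $N_{i+1}\leq t^2$ and $r$ is fixed.

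Start with the empty stem and $r=0$, and treat in turn the countably many pairs $(\Phi,L)$ with $L$ decidable. If some $v$ meeting the current condition has $\Phi^{A_v}(x)=1-L(x)$ for some $x$, extend the stem along $v$ far enough to preserve this computation. If there is no such $v$, Lemma~\ref{lem:baire}(a) takes care of $(\Phi,L)$ for every sequence meeting the condition. In both cases, add one more permitted value to the stem and then increase $r$ by one.

The union $v$ of the stems meets all the conditions. Hence $A_v$ is low for speed, and $f(1^n)\neq\varphi_j(1^n)$ for each $j$ and almost all $n$.
\end{proof}

\section{Lowness for speed and Kurtz randomness}\label{sec:kurtz}

A sequence is \emph{Kurtz random} if it belongs to no $\Pi^0_1$ class of measure~$0$. Schnorr random sequences and $1$-generic sequences are both Kurtz random, so this notion is where the measure result of Theorem~\ref{thm:BD} meets the category result of Theorem~\ref{thm:BS}. When $\ptime\neq\nptime$, the next theorem gives a common reason for the two.

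\begin{theorem}\label{thm:kurtz}
The following are equivalent.
\begin{itemize}
\item[(i)] $\ptime\neq\nptime$.
\item[(ii)] Every low for speed set is a path through a polynomial-time decidable tree which, for each $\varepsilon>0$, has at most $2^{n^\varepsilon}$ nodes of length $n$ for infinitely many $n$.
\item[(iii)] No Kurtz random set is low for speed.
\item[(iv)] $\lfs$ is contained in a countable union of closed sets of measure~$0$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (i), and let $A$ be low for speed. Cover the function $x\mapsto A\uh|x|$ by a tractable trace $S$ with bound $k$. The tree
\[
\{\sigma\mid(\forall n\leq|\sigma|)\ \sigma\uh n\in S_{1^n}\}
\]
is in $\ptime$, has $A$ as a path, and has at most $2^{k(1^n)}$ nodes of length $n$. Suppose that $k(1^n)>n^\varepsilon$ for some $\varepsilon>0$ and almost all $n$. Then there is a polynomial $p$ with $k(1^{p(m)})\geq m$ for all $m$. Given a circuit with $m$ inputs, we can add dummy inputs and decide its satisfiability in polynomial time, using the hint $1^{p(m)}$. This contradicts (i), and so (ii) holds.

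The paths through a tree as in (ii) form a $\Pi^0_1$ class of measure~$0$, so (ii) implies (iii). There are only countably many $\Pi^0_1$ classes, so (iii) implies (iv). Finally, a closed set of measure~$0$ is nowhere dense. Thus (iv) makes $\lfs$ meager, which implies (i) by Theorem~\ref{thm:BS}.
\end{proof}

A low for speed oracle can always deliver a Kurtz random sequence slowly: the sparse coding of a $1$-generic set in~\cite{BD} provides about $\log n$ bits in time polynomial in $n$. The possible rates can be determined exactly.

\begin{theorem}\label{thm:rate}
For a polynomial-time order $b$, the following are equivalent.
\begin{itemize}
\item[(i)] The guess bound $x\mapsto b(|x|)$ is tractable.
\item[(ii)] There are a low for speed oracle $A$ and a Kurtz random sequence $Z$ such that $x\mapsto Z\uh b(|x|)$ is in $\fp^A$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (i), and put $A_Z=\{(1^n,1^i)\mid i<b(n)\text{ and }Z(i)=1\}$. The map $Z\mapsto A_Z$ is a homeomorphism onto a closed class. A computation of $t$ steps with oracle $A_Z$ depends only on $Z\uh b(t)$, so this class is simulable by (i). By Lemma~\ref{lem:baire}, $A_Z$ is low for speed for co-meager many $Z$. The Kurtz random sequences are co-meager as well, and (ii) follows.

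Assume (ii), and cover $x\mapsto Z\uh b(|x|)$ by a tractable trace $S$ with bound $k$. The $\Pi^0_1$ class
\[
\{Y\mid(\forall n)\ Y\uh b(n)\in S_{1^n}\}
\]
contains $Z$, so its measure is at least $2^{-c}$ for some integer $c$. Its measure is also at most $2^{k(1^n)-b(n)}$ for each $n$. Hence $b(|x|)\leq k(1^{|x|})+c$ for all $x$. The right-hand side is a tractable guess bound, since $1^{|x|}$ can be computed from $x$. This gives (i).
\end{proof}

\begin{corollary}\label{cor:WP}
We have $\fpt=\WP$ if and only if, for some polynomial-time order $h$, some low for speed oracle computes the first $h(n)\lceil\log(n+2)\rceil$ bits of a Kurtz random sequence in time polynomial in $n$.
\end{corollary}

\begin{proof}
By a theorem going back to Cai, Chen, Downey and Fellows~\cite{CCDF} (see~\cite[Chapter~3]{FG}), $\fpt=\WP$ if and only if there is an order $h$ such that $\ptime$ contains every language accepted in polynomial time with $O(h(n)\log n)$ nondeterministic steps. Replacing $h$ by a smaller order, we may take it to be a polynomial-time order. The condition then says exactly that $x\mapsto h(|x|)\lceil\log(|x|+2)\rceil$ is tractable, and Theorem~\ref{thm:rate} applies.
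\end{proof}

\begin{thebibliography}{CCDF95}

\bibitem[Bay12]{Bayer}
Robertson Bayer.
\newblock {\em Lowness for Computational Speed}.
\newblock PhD thesis, University of California, Berkeley, 2012.

\bibitem[BD18]{BD}
Laurent Bienvenu and Rodney Downey.
\newblock On low for speed oracles.
\newblock In {\em STACS 2018}, volume~96 of LIPIcs, pages 15:1--15:13, 2018. Full version: arXiv:1712.09710.

\bibitem[BFL01]{BFL}
Harry Buhrman, Lance Fortnow, and Sophie Laplante.
\newblock Resource-bounded Kolmogorov complexity revisited.
\newblock {\em SIAM Journal on Computing}, 31(3):887--905, 2001.

\bibitem[BGS75]{BGS}
Theodore Baker, John Gill, and Robert Solovay.
\newblock Relativizations of the $\mathcal{P}=?\mathcal{NP}$ question.
\newblock {\em SIAM Journal on Computing}, 4(4):431--442, 1975.

\bibitem[CCDF95]{CCDF}
Liming Cai, Jianer Chen, Rodney Downey, and Michael Fellows.
\newblock On the structure of parameterized problems in NP.
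\newblock {\em Information and Computation}, 123(1):38--49, 1995.

\bibitem[CH89]{CH}
Jin-Yi Cai and Lane Hemachandra.
\newblock Enumerative counting is hard.
\newblock {\em Information and Computation}, 82(1):34--44, 1989.

\bibitem[DH10]{DH}
Rodney Downey and Denis Hirschfeldt.
\newblock {\em Algorithmic Randomness and Complexity}.
\newblock Springer, 2010.

\bibitem[DHT22]{DHT}
Rod Downey and Matthew Harrison-Trainor.
\newblock A minimal set low for speed.
\newblock {\em Journal of Symbolic Logic}, 87, 2022. arXiv:2011.09174.

\bibitem[FG06]{FG}
J\"org Flum and Martin Grohe.
\newblock {\em Parameterized Complexity Theory}.
\newblock Springer, 2006.

\bibitem[GUV09]{GUV}
Venkatesan Guruswami, Christopher Umans, and Salil Vadhan.
\newblock Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes.
\newblock {\em Journal of the ACM}, 56(4):1--34, 2009.

\bibitem[KF80]{KF}
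Chandra Kintala and Patrick Fischer.
\newblock Refining nondeterminism in relativized polynomial-time bounded computations.
\newblock {\em SIAM Journal on Computing}, 9(1):46--53, 1980.

\bibitem[KPS$^+$26]{KPSXZ}
Madhumita Kundu, Fahad Panolan, Saket Saurabh, Jie Xue, and Meirav Zehavi.
\newblock After ETH: Foundations of subexponential parameterized algorithms.
\newblock arXiv:2612.03668, 2026.

\bibitem[Lut92]{Lutz}
Jack Lutz.
\newblock Almost everywhere high nonuniform complexity.
\newblock {\em Journal of Computer and System Sciences}, 44(2):220--258, 1992.

\bibitem[Ogi95]{Ogihara}
Mitsunori Ogihara.
\newblock Polynomial-time membership comparable sets.
\newblock {\em SIAM Journal on Computing}, 24(5):1068--1081, 1995.

\bibitem[TZ01]{TZ}
Sebastiaan Terwijn and Domenico Zambella.
\newblock Computational randomness and lowness.
\newblock {\em Journal of Symbolic Logic}, 66(3):1199--1205, 2001.

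\end{thebibliography}

\end{document}
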